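\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Reflectionless measures and a sum rule]{Singular parts of reflectionless
measures and a sum rule for Krein functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sets that can carry the singular part of a measure which is
reflectionless on $E$, and we give a formula for the largest possible singular
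mass. Both results come from a sum rule for Krein functions. We then sharpen the
density theorem of Poltoratski and Remling to a square summability estimate and
find the exact density thresholds for singular parts of dimension less than one.
Finally, we show that absolute continuity of all reflectionless measures is not
preserved by $C^1$ diffeomorphisms, even among Widom sets.
\end{abstract}
\maketitle

\section{Introduction}
This paper answers the question of when a reflectionless measure can have a
singular part. The question comes from the theory of Jacobi matrices
\[
(Ju)(n)=a(n)u(n+1)+a(n-1)u(n-1)+b(n)u(n),
\]
with bounded coefficients $a(n)>0$, $b(n)\in\R$. By a theorem of Remling
\cite{Rem}, the right limits of a half line Jacobi matrix are reflectionless on
the essential support of its absolutely continuous spectrum, and one would like
to know what other spectrum these limits can have.

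We begin with the definitions. A \textit{Herglotz function }is a holomorphic map
$F:\C^+\to\C^+$. It has boundary values $F(t)=F(t+i0)$, which are finite and
non-zero almost everywhere, and a representation
\[
F(z)=a+bz+\int\left(\frac1{t-z}-\frac t{t^2+1}\right)d\mu(t)
\]
with a positive measure $\mu$. Given a Borel set $E\subset\R$, we call $F$ and
$\mu$ \textit{reflectionless }on $E$ if $\re F=0$ almost everywhere on $E$. The
class of these measures is denoted by $\cR(E)$, and $\cR_0(E)$ consists of those
with $\mu(E^c)=0$. We write $\mu_s$ for the singular part of $\mu$. A measure is
\textit{supported }by any Borel set whose complement it does not charge. Put
$B(x,h)=[x-h,x+h]$ and
\[
d_E(x,h)=\frac{|E\cap B(x,h)|}{2h},\qquad
d_\mu(x,h)=\frac{\mu(B(x,h))}{2h},\qquad q_y(u)=\frac u{u^2+y^2}.
\]
Our starting point is the following result.

\begin{TheoremA}[{Poltoratski--Remling \cite[Theorem 1.1]{PR}}]
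Let $\mu\in\cR(E)$ and $\theta\in L_\infty(E)$. For $\mu_s$-almost every $x$:\\
(a) $d_E(x,h)\to0$ as $h\to0+$;\\
(b) there exists the finite limit
\[
(\widetilde H_E\theta)(x)=\lim_{y\to0+}\int_E\left(q_y(t-x)-\frac t{t^2+1}\right)\theta(t)\,dt .
\]
\end{TheoremA}

For point masses, the same paper has a complete answer \cite[Theorem 1.2]{PR}:
no $\mu\in\cR(E)$ has an atom at $x$ if and only if
\begin{equation}\label{atom}
\int_{E\cap B(x,1)}\frac{dt}{|t-x|}=\infty .
\end{equation}

For the singular continuous part, there have been sufficient conditions and
examples. Theorem A(a) extends the work of Sodin and Yuditskii \cite{SY} on
homogeneous sets, and a version under a weaker hypothesis on $F$ is due to
Poltoratski, Simon, and Zinchenko \cite{PSZ}. Another sufficient condition for
absolute continuity is the Direct Cauchy Theorem in a Widom domain; see Yuditskii
\cite{Yud}. Here we call a compact $E$ a \textit{Widom set }if it is regular for
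the Dirichlet problem and the maxima of its Green function (with pole at
infinity) over the bounded gaps have a finite sum. Nazarov, Volberg, and Yuditskii
\cite{NVY} outlined a Widom set on which a reflectionless measure has a singular
continuous part, and Li \cite{Li} recently carried out this construction in full.

Our main result is a necessary and sufficient condition, valid for all sets. Let
$\cP$ be the set of probability measures on $\R$ with bounded support, and write
\[
G_\sigma(z)=\int\frac{d\sigma(t)}{t-z}.
\]

\begin{Theorem}\label{T1}
For Borel sets $E,S\subset\R$, the following are equivalent:\\
(a) $\mu_s(S)=0$ for all $\mu\in\cR(E)$.\\
(b) Every singular $\sigma\in\cP$ that is supported by $S$ satisfies
\[
\int_E|G_\sigma(t)|\,\frac{dt}{t^2+1}=\infty .
\]
(c) For every compact $K\subset S$ with $|K|=0$, there is a $\theta\in L_\infty(E)$
such that $\widetilde H_E\theta$ exists at no point of $K$.
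\end{Theorem}

The choice $S=E$ describes the sets on which all reflectionless measures are
absolutely continuous, and $S=\{x\}$ gives back \eqref{atom}. Condition (c) is a
converse of Theorem A(b): that theorem detects every compact null set that no
reflectionless measure can charge, and one test function suffices.

The integral in (b) also determines how much singular mass is possible. For
bounded $E$, we normalize by introducing
\[
\cR_1(E)=\{\mu\in\cP:\re G_\mu=0\text{ almost everywhere on }E\}.
\]
The \textit{relative entropy }of two probability measures is
$D(\sigma\|\mu)=\int\ln(d\sigma/d\mu)\,d\sigma$ if $\sigma\ll\mu$, and
$D(\sigma\|\mu)=\infty$ otherwise.

\begin{Theorem}\label{T2}
Let $E$ be a bounded Borel set.\\
(a) For every singular $\sigma\in\cP$,
\[
\min_{\mu\in\cR_1(E)}D(\sigma\|\mu)=\frac12\int_E|G_\sigma(t)|\,dt .
\]
(b) For every Borel set $S$,
\[
\sup_{\mu\in\cR_1(E)}\mu_s(S)=\exp\left(-\frac12\inf_\sigma\int_E|G_\sigma(t)|\,dt\right),
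\]
where $\sigma$ ranges over the singular measures in $\cP$ supported by $S$.
\end{Theorem}

A whole line Jacobi matrix is called reflectionless on $E$ if the functions
$g_n(z)=\langle\delta_n,(J-z)^{-1}\delta_n\rangle$, $n\in\Z$, all are.

\begin{Corollary}\label{C1}
Let $E$ be bounded, $|E|>0$. The singular spectral projection on $S$ vanishes for
all Jacobi matrices that are reflectionless on $E$ if and only if condition (b)
of Theorem \ref{T1} holds.
\end{Corollary}

Next, we turn to part (a) of Theorem A and ask how fast the density must decay.
At $\mu_s$-almost every $x$ we have $d_\mu(x,h)\to\infty$, so we can define
\[
h_k(x)=\sup\{0<h\le1:d_\mu(x,h)\ge2^k\}\qquad(k\ge0).
\]

\begin{Theorem}\label{T3}
If $\mu\in\cR(E)$, then for $\mu_s$-almost every $x$,
\[
\sum_{k=0}^\infty d_E(x,h_k(x))^2<\infty .
\]
\end{Theorem}

The exponent $2$ cannot be lowered, and there is no rate that is independent of
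$\mu$. Both claims follow from the next theorem and its proof. Let
$\varphi:(0,1]\to(0,1]$ be non-decreasing with $\varphi(0+)=0$. We call $E$
\textit{$\varphi$-homogeneous }if, for some $c>0$, we have $d_E(x,h)\ge c\varphi(h)$
for all $x\in E$, $0<h\le1$.

\begin{Theorem}\label{T4}
(a) For every such $\varphi$, there are a compact $\varphi$-homogeneous set $E$ and
a $\mu\in\cR_0(E)$ whose singular part is non-zero and continuous.\\
(b) There are a $\varphi$-homogeneous set $E$ and a $\mu\in\cR(E)$ that charges a
Borel subset of $E$ of Hausdorff dimension less than $1$ if and only if
\[
\liminf_{h\to0+}\varphi(h)^2\ln(1/h)=0 .
\]
(c) For packing dimension instead of Hausdorff dimension, the necessary and
sufficient condition is
\[
\int_0^1\varphi(h)^2\,\frac{dh}h<\infty .
\]
\end{Theorem}

In contrast to \eqref{atom}, the criterion of Theorem \ref{T1} involves
cancellations. One might hope that \eqref{atom}, imposed at all points of $E$,
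already excludes a singular part, or at least that some other condition on the
size of $E$ is equivalent to this. Our last result shows that no criterion which
is invariant under $C^1$ changes of variable can work.

\begin{Theorem}\label{T5}
There is a Widom set $E$ with the following properties:\\
(a) \eqref{atom} holds for all $x\in E$, but some $\mu\in\cR_0(E)$ has a non-zero
singular continuous part.\\
(b) There are $C^1$ diffeomorphisms $f$ of $\R$, arbitrarily close to the identity
in $C^1$ norm, such that $f(E)$ is a Widom set and $\nu_s(f(E))=0$ for all
$\nu\in\cR(f(E))$.
\end{Theorem}

The main tool is a sum rule, proved in Section 2, which expresses
$D(\sigma\|\mu)$ through the Krein functions of the two measures. Varying the
Krein function on $E$ is the method of \cite{PR}. The closest earlier result we
know is Poltoratski's criterion \cite[Lemma 3.7]{Pol}, which compares two singular
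parts by means of the Hilbert transform of the difference of the Krein functions;
the sum rule can be viewed as an integrated form of it. The use of
semicontinuity of the entropy in sum rules is due to Killip and Simon \cite{KS}.
Section 3 contains the proofs of Theorems \ref{T1}, \ref{T2} and Corollary
\ref{C1}. We discuss densities in Section 4 and examples in Section 5.

\section{A sum rule for Krein functions}
The \textit{Krein function }of a Herglotz function $F$ is
$\xi(t)=\pi^{-1}\arg F(t)\in[0,1]$. It determines $F$ up to a positive factor,
through
\begin{equation}\label{exp}
\ln F(z)=C+\int\left(\frac1{t-z}-\frac t{t^2+1}\right)\xi(t)\,dt ,
\end{equation}
and every measurable $\xi:\R\to[0,1]$ other than $0$ and $1$ occurs. The function
$F$ is reflectionless on $E$ precisely if $\xi=1/2$ almost everywhere on $E$.

For $\mu\in\cP$, let $\xi_\mu$ be the Krein function of $G_\mu$. It agrees with
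$\chi_{(0,\infty)}$ outside a bounded set. Conversely, each $\xi$ with this
property is $\xi_\mu$ for a unique $\mu\in\cP$, which is given by
\begin{equation}\label{exp1}
G_\mu(z)=-\frac1z\exp\int\frac{\xi(t)-\chi_{(0,\infty)}(t)}{t-z}\,dt .
\end{equation}

We will need two standard facts, and we include their short proofs.

\begin{Lemma}\label{Lloc}
If the Krein functions of $F_1$, $F_2$ agree on an open interval $U$, then
$F_1/F_2$ continues holomorphically through $U$ and is positive there. The
associated measures $\mu_1$, $\mu_2$ are equivalent on $U$.
\end{Lemma}
\begin{proof}
The first claim is immediate from \eqref{exp}. With $\Phi=F_1/F_2$, we have
\[
\im F_1(t+iy)=\Phi(t)\im F_2(t+iy)+O(y|F_2(t+iy)|),
\]
locally uniformly in $t\in U$. The error is locally bounded and tends to zero
almost everywhere, so $\mu_1=\Phi\mu_2$ on $U$ by Stieltjes inversion.
\end{proof}

Let $\omega_z$ denote harmonic measure for $\C^+$ at $z$.

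\begin{Lemma}\label{Lsmall}
If $F$ is a Herglotz function and $s>0$, then
\[
\omega_z(\{t:|F(t)|\le s\})\le\frac{4s}{|F(z)|}.
\]
\end{Lemma}
\begin{proof}
The bounded positive harmonic function $\im(-1/(F+is))$ is at most $1/|F(z)|$ at
$z$, and its boundary values are at least $1/(4s)$ where $|F|\le s$.
\end{proof}

For $w=|w|e^{i\beta}\ne0$ and $\alpha,\beta\in[0,\pi]$, define
\[
\Psi(w,\alpha)=(\alpha-\beta)\re w+(\im w)\ln\frac{\sin\beta}{\sin\alpha}.
\]
The last term is read as $0$ if $\im w=0$, and as $\infty$ if $\im w>0=\sin\alpha$.
For real $w$, we thus have $\Psi=|w||\alpha-\beta|$. In all cases, $\Psi$ is convex
in $\alpha$, with minimum value $0$ at $\alpha=\beta$. It is also lower
semicontinuous in $(w,\alpha)$, because $(\im w)\ln\sin\beta$ is continuous and
$-(\im w)\ln\sin\alpha$ is lower semicontinuous.

\begin{Theorem}\label{Tsum}
For all $\sigma,\mu\in\cP$,
\[
D(\sigma\|\mu)=\frac1\pi\int\Psi(G_\sigma(t),\pi\xi_\mu(t))\,dt ,
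\]
where the value $\infty$ is allowed. In particular, if $\sigma$ is singular, then
\begin{equation}\label{sum}
D(\sigma\|\mu)=\int|G_\sigma(t)|\,|\xi_\mu(t)-\xi_\sigma(t)|\,dt .
\end{equation}
\end{Theorem}

For $\sigma=\delta_x$, this is the known description of $\mu(\{x\})$ in terms of
$\xi_\mu$; compare \cite[Lemma 2.2]{PR}.

\begin{proof}
We use the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}
\[
D(\sigma\|\mu)=\sup_{f\in C_b(\R)}\left(\int f\,d\sigma-\ln\int e^f\,d\mu\right).
\]
It shows that $D$ is jointly lower semicontinuous under weak convergence. Together
with Jensen's inequality, it also shows that $D(\sigma_y\|\mu_y)\le D(\sigma\|\mu)$,
where $d\sigma_y=\pi^{-1}\im G_\sigma(t+iy)\,dt$ is the convolution with the Poisson
kernel. Hence $D(\sigma_y\|\mu_y)\to D(\sigma\|\mu)$ as $y\to0+$.

Write $G=G_\sigma$, $\beta=\arg G$, $\alpha=\arg G_\mu$, and $L=\ln(G_\mu/G)$; these
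are functions on $\C^+$. Since $\im L=\alpha-\beta$ and $\re L=\ln|G_\mu/G|$,
\[
u(z):=\Psi(G(z),\alpha(z))=\im(GL)+(\im G)\ln\frac{\im G}{\im G_\mu}.
\]
Both $G$ and $L$ are $O(1/|z|)$ at infinity. By Cauchy's theorem, the integral of
$GL$ over a horizontal line in $\C^+$ is zero, and therefore
\begin{equation}\label{height}
\frac1\pi\int u(t+iy)\,dt=D(\sigma_y\|\mu_y)\longrightarrow D(\sigma\|\mu)
\qquad(y\to0+).
\end{equation}
As $\Psi$ is non-negative and lower semicontinuous, Fatou's lemma gives
\[
\frac1\pi\int\Psi(G(t),\pi\xi_\mu(t))\,dt\le D(\sigma\|\mu).
\]

For the opposite inequality, we approximate $\mu$ by measures for which $u$ is
bounded. Let $A_n=\{t:|G(t)|\le n\}$, and define $\mu_n\in\cP$ by its Krein function
\[
\xi_n=\xi_\sigma+\left(1-\frac1n\right)\chi_{A_n}(\xi_\mu-\xi_\sigma).
\]
Let $\alpha_n$, $u_n$ be the functions corresponding to $\mu_n$. Now $\alpha_n$ is
the Poisson integral of $\pi\xi_n$, so $\alpha_n=\beta/n+(1-1/n)\alpha'$ for some
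$\alpha'$ with values in $[0,\pi]$. Concavity of the sine yields
\begin{equation}\label{sine}
\sin\alpha_n\ge\frac1n\sin\beta .
\end{equation}
We combine this with $\ln s\le s-1$ to obtain
\[
u_n\le|G||\alpha_n-\beta|+|G|\sin\beta\,\frac{|\sin\beta-\sin\alpha_n|}{\sin\alpha_n}
\le(n+1)|G||\alpha_n-\beta| .
\]
By Lemma \ref{Lsmall}, $|\alpha_n(z)-\beta(z)|\le\pi\omega_z(A_n)\le4\pi n/|G(z)|$.
So $u_n$ is bounded on $\C^+$, and the same estimate shows that it is
$O(|z|^{-2})$ at infinity. Moreover, for almost every $t$,
\[
\limsup_{y\to0+}u_n(t+iy)\le\Psi(G(t),\pi\xi_n(t)).
\]
Indeed, if $\im G(t)>0$, then $\sin\pi\xi_n(t)>0$ by \eqref{sine}, and $\Psi$ is
continuous at this point. If $\im G(t)=0$, then the logarithmic term is at most
$\im G(t+iy)\ln n$, which tends to zero.

We can now apply the reverse Fatou lemma in \eqref{height}. Since $\xi_n$ lies
between $\xi_\sigma$ and $\xi_\mu$, convexity of $\Psi$ gives
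\[
D(\sigma\|\mu_n)\le\frac1\pi\int\Psi(G,\pi\xi_n)\,dt\le\frac1\pi\int\Psi(G,\pi\xi_\mu)\,dt .
\]
Finally, $\xi_n\to\xi_\mu$ almost everywhere, and these functions agree outside a
fixed bounded set. By \eqref{exp1}, $G_{\mu_n}\to G_\mu$ on $\C^+$, so $\mu_n\to\mu$
weakly. Lower semicontinuity of $D$ completes the proof.
\end{proof}

\section{Sets that carry a singular part}
\begin{proof}[Proof of Theorem \ref{T2}]
(a) If $\sigma$ is singular, then $\xi_\sigma\in\{0,1\}$ almost everywhere. Thus
$|\xi_\mu-\xi_\sigma|=1/2$ on $E$ for every $\mu\in\cR_1(E)$, and \eqref{sum} shows
that $D(\sigma\|\mu)\ge\frac12\int_E|G_\sigma|$. Equality holds for the measure
$\sigma^E\in\cR_1(E)$ with Krein function
\begin{equation}\label{sE}
\xi=\tfrac12\chi_E+\xi_\sigma\chi_{E^c}.
\end{equation}

(b) Let $\mu\in\cR_1(E)$, $\mu_s(S)>0$, and put $\sigma=\chi_S\mu_s/\mu_s(S)$. Then
$D(\sigma\|\mu)=-\ln\mu_s(S)$, so $\mu_s(S)\le\exp(-\frac12\int_E|G_\sigma|)$ by
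part (a). Conversely, suppose that $\sigma\in\cP$ is supported by a Lebesgue null
set $N\subset S$ and $\int_E|G_\sigma|<\infty$. For $\mu=\sigma^E$, Jensen's
inequality gives
\[
-\frac12\int_E|G_\sigma|\,dt=-D(\sigma\|\mu)\le\ln\mu(N)\le\ln\mu_s(S).\qedhere
\]
\end{proof}

If $E$ is compact and supports $\sigma$, then $\sigma^E\in\cR_0(E)$. To see this,
apply Lemma \ref{Lloc} on each component of $E^c$.

The following statement identifies the individual singular measures that can
occur, for arbitrary $E$.

\begin{Proposition}\label{Pind}
Let $\sigma\in\cP$ be singular. Then $\sigma\ll\mu$ for some $\mu\in\cR(E)$ if and
only if $\int_E|G_\tau|(t^2+1)^{-1}\,dt<\infty$ for some $\tau\in\cP$ that is
equivalent to $\sigma$.
\end{Proposition}
\begin{proof}
Fix a bounded open interval $U$ that contains the closed support of $\sigma$. As
$G_\tau$ is bounded outside $U$, the condition on $\tau$ says that
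$G_\tau\in L_1(E\cap U)$.

Suppose that $\sigma\ll\mu$, where $\mu$ belongs to a function $F$ that is
reflectionless on $E$. Choose $\nu\in\cP$ so that $\xi_\nu$ agrees on $U$ with the
Krein function of $F$. Then $\nu\in\cR_1(E\cap U)$, and $\sigma\ll\nu$ by Lemma
\ref{Lloc}. Let $\tau=c\min(1,d\sigma/d\nu)\nu$, with $c$ chosen so that
$\tau\in\cP$. This measure is equivalent to $\sigma$, and
$D(\tau\|\nu)\le\ln c$. By Theorem \ref{T2}(a), $G_\tau\in L_1(E\cap U)$.

Conversely, if $G_\tau\in L_1(E\cap U)$, then $\tau\ll\tau^{E\cap U}$, by Theorem
\ref{T2}(a) again. Let $\mu\in\cR(E)$ correspond to the Krein function
$\frac12\chi_E+\xi_\tau\chi_{E^c}$. By Lemma \ref{Lloc}, $\mu$ is equivalent to
$\tau^{E\cap U}$ on $U$, so $\sigma\ll\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\mu_s(S)>0$, then $\mu_s(K)>0$ for some compact $K\subset S$ with $|K|=0$. So
(c) implies (a) by Theorem A(b), and (b) implies (a) by Proposition \ref{Pind},
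applied to $\sigma=\chi_K\mu/\mu(K)$. The other direction of the Proposition shows
that (a) implies (b).

Now assume (b), and let $K\subset S$ be compact, non-empty, and of measure zero.
Put $E(r,R)=\{t\in E:r<\dist(t,K)\le R\}$. Fix $R>0$. The functionals
$\sigma\mapsto\int_{E(r,R)}|G_\sigma|$ are continuous on the weak $*$ compact set
of probability measures on $K$. By (b), they increase to $\infty$ at each $\sigma$
as $r\to0+$. Hence there is an $r>0$ for which this functional is at least $1$
everywhere. We apply the minimax theorem \cite{Sion} to the bilinear form
$\iint\theta(t)(t-x)^{-1}\,dt\,d\sigma(x)$, with $\theta$ in the unit ball of
$L_\infty(E(r,R))$. It provides such a $\theta$ with
\begin{equation}\label{test}
\int\frac{\theta(t)}{t-x}\,dt\ge1\qquad\text{for all }x\in K .
\end{equation}

We use this inductively, starting with $R_1=1$. Given $R_j$, choose $r_j$ and
$\theta_j$ as in \eqref{test}. Then choose $0<y_j<1/j$ so that
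\[
\int q_{y_j}(t-x)(\theta_1+\dots+\theta_j)(t)\,dt\ge j-1\qquad\text{for all }x\in K,
\]
and finally $R_{j+1}<r_j$ so that $|E(0,R_{j+1})|\le y_j$. The $\theta_j$ have
disjoint supports, so $\theta=\sum\theta_j$ is bounded, with bounded support. Since
$|q_y|\le1/(2y)$, we have $\int q_{y_j}(t-x)\theta(t)\,dt\ge j-3/2$ on $K$. This
proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $J$ is reflectionless on $E$, then the spectral measures of the vectors
$\delta_n$ lie in $\cR(E)$, so (b) is sufficient. If (b) fails, Theorem \ref{T2}
gives a $\mu\in\cR_1(E)$ with $\mu_s(S)>0$. Write
\[
-1/G_\mu(z)=z-b+2a^2m(z),\qquad m=G_\rho,\quad\rho\in\cP,\quad a>0 .
\]
We have $\im m>0$ almost everywhere on $E$, so $\rho$ has infinite support and is
the spectral measure of a Jacobi matrix on $\{1,2,\dots\}$. Put $b(0)=b$,
$a(0)=a$, and extend to $\Z$ by reflection about $0$. Then $g_0=G_\mu$. The Weyl
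solutions with $f_\pm(0)=1$ satisfy $af_+(1)=-a^2m$ and $af_-(1)=z-b+a^2m$. Since
$\re(1/G_\mu)=0$ almost everywhere on $E$, we have $f_-=\overline{f_+}$ there.
Thus $g_n=g_0f_+(n)f_-(n)$ is reflectionless on $E$ for every $n$.
\end{proof}

We close this section with explicit bounds that do not refer to an unknown
measure. Let $E$ be bounded, and let $K\ne\emptyset$ be compact, $|K|=0$. In each
bounded component $I$ of $K^c$, choose a point $c_I$ that divides $E\cap I$ into
two parts of equal measure. For the unbounded components, put $c_I=\infty$. Define
\[
W(x)=\sum_I\int_{E\cap I}\left|\frac1{t-x}-\frac1{c_I-x}\right|dt\qquad(x\in K).
\]

\begin{Proposition}\label{PW}
If $\sigma\in\cP$ is supported by $K$, then $\int W\,d\sigma\le\int_E|G_\sigma|\,dt$,
and equality holds for at least one such $\sigma$. Consequently,
\[
e^{-\frac12\sup W}\le\sup_{\mu\in\cR_1(E)}\mu(K)\le e^{-\frac12\inf W}.
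\]
\end{Proposition}
\begin{proof}
Let $W_I$ be the term of $W$ that corresponds to $I$. For unbounded $I$, clearly
$\int W_I\,d\sigma=\int_{E\cap I}|G_\sigma|$. If $I$ is bounded and $t\in I$,
$x\in K$, then $(x-t)^{-1}-(x-c_I)^{-1}$ has the sign of $t-c_I$. By the choice of
$c_I$,
\[
\int W_I\,d\sigma=\int_{E\cap I}|G_\sigma(t)-G_\sigma(c_I)|\,dt
=\int_{E\cap I}\sgn(t-c_I)G_\sigma(t)\,dt .
\]
This is at most $\int_{E\cap I}|G_\sigma|$, with equality if $G_\sigma(c_I)=0$.

Now define $\sigma\in\cP$ by letting $\xi_\sigma$ be $0$ to the left of $K$, $1$ to
the right of $K$, and $\chi_{(-\infty,c_I)}$ on each bounded $I$. On such an $I$,
this is the Krein function of $z-c_I$. Lemma \ref{Lloc} shows that $\sigma$ is
supported by $K$ and that $G_\sigma(c_I)=0$ for all bounded $I$. The last claim
follows from Theorem \ref{T2}(b).
\end{proof}

\section{Density estimates}
Theorem \ref{T3} will follow from an inequality for general measures. Its proof
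combines Lemma \ref{Lsmall} with a covering argument. A similar combination was
used for homogeneous sets in \cite[Section 3]{PSZ}; the additional task here is to
sum over all levels.

\begin{Proposition}\label{Pdens}
Let $\rho$ be a finite positive measure of bounded support, and let $X$ be the set
where $d_\rho(x,h)\to\infty$ as $h\to0+$. For $x\in X$ and $k\ge0$, put
$r_k(x)=\sup\{h>0:d_\rho(x,h)\ge2^k\}$. Then, with an absolute constant $C$,
\[
\int_X\sum_{k\ge0}d_E(x,r_k(x))^2\,d\rho(x)\le C\int_E|G_\rho(t)|\,dt .
\]
\end{Proposition}
\begin{proof}
The functions $r_k$ are upper semicontinuous on $X$ and bounded by $\rho(\R)$, and
\begin{equation}\label{stop}
d_\rho(x,r_k(x))=2^k,\qquad d_\rho(x,h)<2^k\quad\text{for }h>r_k(x).
\end{equation}
Write $e_k(x)=d_E(x,r_k(x))$. For $m\in\Z$, let $k_m(x)$ be the smallest $k\ge0$
with $2^ke_k(x)\ge2^m$, or $\infty$ if there is none. If
$2^m\le2^ke_k<2^{m+1}$, then $k\ge k_m$ and $e_k^2\le4\cdot4^{m-k}$. Therefore,
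\begin{equation}\label{resum}
\sum_ke_k^2\le4\sum_m\sum_{k\ge k_m}4^{m-k}=\frac{16}3\sum_m4^{m-k_m}.
\end{equation}

Fix $m$, and put $A_m=\{t\in E:|G_\rho(t)|>2^m/(8\pi)\}$. If $k=k_m(x)<\infty$, let
$r(x)=r_k(x)$ and $B_x=B(x,r(x))$. At $z=x+ir(x)$, we have $|G_\rho(z)|\ge2^k$, and
the density of $\omega_z$ is at least $1/(\pi|B_x|)$ on $B_x$. By Lemma
\ref{Lsmall}, the part of $B_x$ where $|G_\rho|\le2^m/(8\pi)$ has measure at most
$2^{m-k-1}|B_x|$. On the other hand, $|E\cap B_x|\ge2^{m-k}|B_x|$, so
\begin{equation}\label{half}
|A_m\cap B_x|\ge2^{m-k_m(x)-1}|B_x| .
\end{equation}

By the Vitali covering lemma, there are countably many disjoint intervals
$B_{x_j}$ such that each $B_x$ meets some $B_{x_j}$ with $r(x)\le2r(x_j)$. In this
situation, $x\in B(x_j,3r(x_j))$ and $B_{x_j}\subset B(x,4r(x_j))$. Using
\eqref{stop} at $x_j$ and at $x$, we find
\[
2^{k_m(x_j)-2}\le d_\rho(x,4r(x_j))<2^{k_m(x)},
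\]
so $k_m(x)\ge k_m(x_j)-1$. Also, $\rho(B(x_j,3r(x_j)))\le3\cdot2^{k_m(x_j)}|B_{x_j}|$
by \eqref{stop}. Together with \eqref{half}, this gives
\[
\int_X4^{m-k_m}\,d\rho\le12\sum_j4^m2^{-k_m(x_j)}|B_{x_j}|\le24\cdot2^m|A_m| .
\]
Since $\sum_m2^m\chi_{A_m}\le16\pi|G_\rho|\chi_E$, the Proposition follows from
\eqref{resum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $F$ be the reflectionless function to which $\mu$ belongs. Fix $R>0$, and put
$\rho=\chi_{B(0,R+2)}\mu$, $E'=E\cap B(0,R+1)$. Then $F-G_\rho$ is bounded on $E'$,
and $|F|=\im F=\pi\,d\mu/dt$ almost everywhere on $E'$. Hence $G_\rho\in L_1(E')$.
For $\mu_s$-almost every $x\in(-R,R)$, we have $x\in X$, and $h_k(x)=r_k(x)$ for
all large $k$. Now apply Proposition \ref{Pdens} to $\rho$ and $E'$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T4}(b), (c)]
Let $E$ be $\varphi$-homogeneous, $\mu\in\cR(E)$, and let $S\subset E$ have
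dimension less than $1$, with $\mu(S)>0$. Since $|S|=0$, Theorem \ref{T3} gives
\begin{equation}\label{phisum}
\sum_k\varphi(h_k(x))^2<\infty\qquad\text{for $\mu$-almost every }x\in S .
\end{equation}
Recall that the lower and upper limits of $\ln\mu(B(x,h))/\ln h$ are, for
$\mu$-almost every $x\in S$, at most the Hausdorff and the packing dimension of
$S$, respectively \cite[Proposition 2.3]{Fal}. So there are $\eta>0$ and a point
$x$ as in \eqref{phisum} such that $d_\mu(x,h)\ge h^{-\eta}$ along a sequence
$h\to0$ in case (b), and for all small $h$ in case (c).

For such an $h$, we have $h_k(x)\ge h$ whenever $k\le n:=\eta\log_2(1/h)$. In case
(b), it follows that
\[
\left(\frac n2-1\right)\varphi(h)^2\le\sum_{k\ge n/2}\varphi(h_k(x))^2\to0
\]
along the sequence. In case (c), $h_k(x)\ge2^{-k/\eta}$ for large $k$. Thus
$\sum\varphi(2^{-k/\eta})^2<\infty$, which is equivalent to the stated condition.
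\end{proof}

\section{Some examples}
Our examples are Cantor sets with one band in each gap. Sets of this type appear in
\cite[Section 4]{PSZ}. Placing a band at a zero of the Cauchy transform is an idea
from \cite{NVY}, and the resulting quadratic loss of mass can be seen in
\cite[Lemma 2.1]{Li}. With Proposition \ref{PW} available, we will not need an
inductive construction of the measure.

Let integers $N_n\ge2$ and numbers $1/2\ge\delta_1\ge\delta_2\ge\dots>0$ be given.
Start with $K_0=[0,1]$, $\ell_0=1$. To obtain $K_n$, divide each interval of
$K_{n-1}$ into $2N_n-1$ parts of length $\ell_n=\ell_{n-1}/(2N_n-1)$, and remove the
interiors of the even numbered parts. These are the \textit{gaps of generation }$n$.
The set $K=\bigcap K_n$ has measure zero. For a gap $I$ of generation $n$, with
center $c_I$, let $E_I=B(c_I,\delta_n\ell_n/2)$. Then
\[
E_0=K\cup\bigcup_IE_I
\]
is compact.

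\begin{Lemma}\label{Lex}
(a) If $\sum\delta_n^2<\infty$, then $\mu(K)>0$ for some
$\mu\in\cR_0(E_0)\cap\cR_1(E_0)$.\\
(b) If $x\in E_0$ and $3\ell_n\le h<3\ell_{n-1}$, then $d_{E_0}(x,h)\ge\delta_n/30$.
\end{Lemma}
\begin{proof}
(a) For $x\in K$ and $t\in E_I$, we have $|t-x|\ge|c_I-x|/2$. So a gap of
generation $n$ contributes at most $\delta_n^2\ell_n^2/(2(c_I-x)^2)$ to $W(x)$. The
$j$th such gap on either side of $x$ satisfies $|c_I-x|\ge(j-1/2)\ell_n$, and thus
$W\le(\pi^2/2)\sum\delta_n^2$ on $K$. Take $\mu=\sigma^{E_0}$, where $\sigma$ is the
measure that gives equality in Proposition \ref{PW}.

(b) If $x$ lies in an interval $Q$ of $K_{n-1}$, then $Q\cap B(x,h)$ has length
$l\ge\max(3\ell_n,h/3)$. It therefore contains at least $l/(5\ell_n)$ gaps of
generation $n$, and $|E_0\cap B(x,h)|\ge\delta_nh/15$. Otherwise, $x$ lies in a
band $E_I$ of an earlier generation, and
$|E_I|\ge\delta_n\ell_{n-1}\ge\delta_nh/3$.
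\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T4}]
Put $\varphi(h)=\varphi(1)$ for $h>1$, and take $\delta_n=\varphi(3\ell_{n-1})/2$. By
Lemma \ref{Lex}, $E_0$ is $\varphi$-homogeneous, and some $\mu\in\cR_0(E_0)$ charges
$K$ as soon as
\begin{equation}\label{goal}
\sum_n\varphi(3\ell_n)^2<\infty .
\end{equation}

(a) We may increase $\varphi$ so that $\int_0^1\varphi(h)\,dh/h=\infty$. Then
\eqref{atom} holds at all points of $E_0$, and $\mu$ has no atoms. We obtain
\eqref{goal} by letting $N_n$ grow sufficiently fast.

(c) Take $N_n=2$. Then $K$ is the middle thirds Cantor set, of packing dimension
$\ln2/\ln3$, and \eqref{goal} is the assumed condition.

(b) We choose the $N_n$ in blocks. Suppose that $N_1,\dots,N_n$ have been fixed and
the $j$th block is to begin. Pick $h<\min(\ell_n,1/e)$ with
$\varphi(h)^2\ln(1/h)\le2^{-j}$. Let $N_{n+1}$ be the smallest integer for which
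$3\ell_{n+1}\le h$; then $\ell_{n+1}\ge h/9$. Complete the block by
$m=\lceil\ln(1/\ell_{n+1})\rceil$ steps with $N=2$. The block contributes at most
$(m+1)\varphi(h)^2\le C2^{-j}$ to \eqref{goal}. At its end, $K$ is covered by at
most $(2e)^m$ intervals of length at most $e(3e)^{-m}$. So the Hausdorff dimension
of $K$ is at most $\ln(2e)/\ln(3e)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $N_n=2$ and $\delta_n=n^{-2/3}/4$. We will first enlarge $E_0$ to a set $E$ on
which only a well chosen part of $K$ can carry singular mass. Then we shift the
bands slightly, and finally we verify the Widom condition.

By Lemma \ref{Lex}(a), there is a $\mu_0\in\cR_1(E_0)$ with $\mu_0(K)>0$. By Theorem
A(b), there is a compact $K'\subset K$ with $\mu_0(K')>0$ such that
\begin{equation}\label{conv}
\lim_{y\to0+}\int_{E_0}q_y(t-x)\,dt\quad\text{exists and is finite for all }x\in K'.
\end{equation}
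Put $\tau=\chi_{K'}\mu_0/\mu_0(K')$. Theorem \ref{T2}(a) shows that
$G_\tau\in L_1(E_0)$.

List as $Q_1,Q_2,\dots$ those intervals of the sets $K_n$ that do not meet $K'$.
Let $T_j=Q_j\cap K_{n_j}$, with $n_j$ so large that
$|T_j|\le2^{-j}\dist(Q_j,K')$. Then $T=\bigcup T_j$ contains $K\setminus K'$, and
$\int_T|G_\tau|\le1$. Define
\[
E=E_0\cup T .
\]
For each gap $I$, the set $E\cap I$ is either $E_I$ or $I$, so $E$ is compact.
Every point of $E\setminus K'$ lies in a non-degenerate interval contained in $E$,
and $\sum\delta_n=\infty$. Hence \eqref{atom} holds at all points of $E$. Since
$G_\tau\in L_1(E)$, the measure $\mu=\tau^E\in\cR_0(E)$ charges $K'$. It has no
atoms, and (a) follows.

Fix a smooth $\psi$, with compact support in $(-1/2,1/2)$, that equals $1$ on
$[-1/8,1/8]$. Let $\epsilon\le1/8$ be small and positive. For $I$ of generation
$n$, put $s_I=\epsilon n^{-1/3}\ell_n$, and define
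\[
f(t)=t+\sum_Is_I\,\psi\left(\frac{t-c_I}{|I|}\right).
\]
The terms have disjoint supports and their $C^1$ norms tend to zero. So $f$ is a
$C^1$ diffeomorphism, at distance $O(\epsilon)$ from the identity. It fixes $K$
pointwise and shifts $E_I$ by $s_I$. Both $E_I$ and $f(E_I)$ lie in the middle half
$I^*$ of $I$.

We claim that for every $x\in K$, as $y\to0+$,
\begin{equation}\label{div}
\sum_I\int_{E_I}\bigl(q_y(t+s_I-x)-q_y(t-x)\bigr)\,dt\to-\infty .
\end{equation}
If $\dist(x,I^*)\le y$, then $|I|\le4y$ and $I^*\subset B(x,3y)$. As
$|q_y|\le1/(2y)$, these gaps contribute at most $6$ in total. All other terms are
negative, because $q_y'(u)<0$ for $|u|>y$. For the gap of generation $n$ that lies
in the same interval of $K_{n-1}$ as $x$, the term converges to
\[
-\int_{E_I}\frac{s_I\,dt}{(t-x)(t+s_I-x)}\le-\frac{s_I|E_I|}{4\ell_n^2}=-\frac{\epsilon}{16n}.
\]
This proves \eqref{div}.

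By \eqref{conv} and \eqref{div}, $\int_{f(E_0)}q_y(t-x)\,dt\to-\infty$ on $K'$. If
$\nu\in\cR(f(E))$, then Theorem A(b), with $\theta=\chi_{f(E_0)}$, shows that
$\nu_s(K')=0$. All other points of $f(E)$ lie in non-degenerate intervals contained
in $f(E)$, so $\nu_s(f(E))=0$ by Theorem A(a).

It remains to show that $E$ and $f(E)$ are Widom sets. They are regular, since $K$
and intervals are; see \cite{Ran} for the potential theory used here. Passing from
$E_0$ to $E$ only fills some gaps and decreases the Green function, so it suffices
to treat $E_0$. The argument will apply without change to $f(E_0)$.

Let $g(z,w)$ and $\omega(z,\cdot)$ be the Green function and harmonic measure of
$\Omega=\C_\infty\setminus E_0$, and write $\omega=\omega(\infty,\cdot)$. Let $Q$ be an
interval of $K_{n-1}$, with middle gap $I$, and let $\Gamma$ be the circle of radius
$5|Q|/8$ about the center of $Q$. This circle has distance at least $|Q|/8$ from
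$E_0$, and it encloses exactly $E_0\cap Q$. For $z\in\Gamma$ and $x\in I\setminus E_I$,
we have, with absolute constants,
\begin{equation}\label{circle}
g(z,x)\le C,\qquad\omega(z,E_I)\ge\frac c{\ln(4n)} .
\end{equation}
The first bound follows by comparison with the complement of $K\cap Q$, which is a
scaled copy of $K$. For the second, let $\Delta$ be the disk of radius $|I|/3$ that
is concentric with $E_I$, and let $v$ be the Green function of the interval $E_I$
with pole at infinity. By the maximum principle,
$\omega(\cdot,E_I)\ge1-v/\min_{\partial\Delta}v$ on $\Delta$. At height $|I|/6$ above
the center, the right-hand side is at least $c/\ln(1/\delta_n)$. Harnack's
inequality carries this bound to $\Gamma$.

Let $p$ be the harmonic measure of $\Gamma$, at infinity, for the part of $\Omega$
outside $\Gamma$. The maximum principle in that region and \eqref{circle} give
\[
\omega(Q)\le p,\qquad g(\infty,x)\le Cp,\qquad\omega(E_I)\ge\frac{cp}{\ln(4n)} .
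\]
Put $m_n=\omega(K_n)$. Summing over the gaps of generation $n$, we obtain
\[
m_{n-1}-m_n=\sum_I\omega(E_I)\ge\frac{c\,m_{n-1}}{\ln(4n)},
\]
and thus $m_n\le\exp(-cn/\ln(4n))$. Each $I$ contains two gaps of $E_0$, so the
Widom sum is at most $C\sum_n\ln(4n)\,m_{n-1}<\infty$.
\end{proof}

\end{document}
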